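\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\gen}{\mathfrak{g}}
\newcommand{\Gal}{\mathrm{Gal}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Iterates over finite fields: a converse to Odoni's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F\in\F_q(X)$ have separable degree $d\ge 2$ and, for $a\in\overline{\F}_q$, let $s_{F,a}(n)$ be the degree over $\F_q(a)$ of the splitting field of $F^{(n)}(X)-a$. By results of Odoni and Reis, this degree grows only linearly with $n$ when $F$ is an additive polynomial. We prove a converse, together with a gap: $\max_a s_{F,a}(n)$ grows linearly if $F$ is conjugate to an additive or subadditive polynomial, and exponentially for every other $F$. If $F$ is not dynamically affine, then for most $a$ in a large finite field even the average degree of the irreducible factors is exponential in $n$, with constants depending only on $d$. These results come from a structure theorem that holds in every characteristic, with no assumption on ramification: the geometric iterated monodromy group of a rational function that is not dynamically affine is weakly branch, at a depth bounded in terms of $d$.
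\end{abstract}

\maketitle

\section{Introduction}

How do the iterates $F^{(n)}(X)$ of a polynomial $F\in\F_q[X]$ factor? This is the subject of Question 18.9 in~\cite{trends}. At one extreme lie the stable polynomials, whose iterates are all irreducible, and the settled polynomials of Jones and Boston~\cite{JB}. At the other extreme lie the additive polynomials $\sum a_iX^{p^i}$, where $p$ is the characteristic. Odoni~\cite{odoni} showed that, if $F$ is additive and is not a monomial, the degree $s_F(n)$ of the splitting field of $F^{(n)}(X)$ is of order $n$. Reis~\cite{R25} described this function in detail, treated the affine polynomials (additive plus a constant), and showed that the average degree $\rho_F(n)$ of the irreducible factors is also of order $n$.

For a general polynomial much less is known. Apart from degenerate cases, counting roots gives $s_F(n)\gg n$; see~\cite{GOS,R21} and, for rational functions, \cite{OOR}. The papers~\cite{R21,OOR} exhibit special families with linear growth and others with exponential growth. Two questions remain. Which maps are as slow as the additive ones? Is there any growth between linear and exponential? We answer both, for all rational functions, in the form where the base point is allowed to vary.

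Write $F\in\F_q(X)$ as $f(X^{p^h})$ with $f$ separable. We call $d=\deg f$ the \emph{separable degree} of $F$, and we always assume $d\ge2$. For $a\in\overline{\F}_q$, the Frobenius map of the field $\F_q(a)$ permutes the set $F^{-n}(a)\subset\PP^1(\overline{\F}_q)$. Let $s_{F,a}(n)$ be the order of this permutation, let $\rho_{F,a}(n)$ be the average length of its cycles, and set
$$S_F(n)=\max_{a\in\overline{\F}_q}s_{F,a}(n).$$
For a polynomial and $a=0$ we recover $s_F(n)$ and $\rho_F(n)$. The point $a$ is \emph{exceptional} if $\bigcup_nF^{-n}(a)$ is finite; there are at most two such points. We also need the maps that come from algebraic groups (see~\cite{bridy}).

\begin{definition}\label{def:aff}
Let $F$ be a rational function over an algebraically closed field. In characteristic $p>0$, a polynomial $P$ is \emph{subadditive} if $P(X^e)=A(X)^e$ with $A$ additive, $e\ge1$ and $p\nmid e$. We say that $F$ is of \emph{additive type} if it is M\"obius conjugate to a subadditive polynomial. We say that $F$ is of \emph{multiplicative} or \emph{elliptic type} if $F\circ\pi=\pi\circ\psi$ for a nonconstant map $\pi:\mathcal C\to\PP^1$, where respectively $\mathcal C=\PP^1$ and $\psi=cX^j$ with $j\in\mathbb Z$, or $\psi$ is a self-map of a curve $\mathcal C$ of genus one. A map of any of these three types is \emph{dynamically affine}. For $F\in\F_q(X)$, these notions refer to $\overline{\F}_q$.
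\end{definition}

We can now state the main theorem.

\begin{theorem}\label{thm:main}
For every $d\ge2$ there are constants $\lambda,\kappa>1$ such that the following hold for every $q$ and every $F\in\F_q(X)$ of separable degree $d$.
\begin{enumerate}[(i)]
\item If $F$ is of additive type, then $S_F(n)\ll_F n$.
\item If $F$ is of multiplicative or elliptic type, then $s_{F,a}(n)\gg_{F,a}d^{n/2}$ for every nonexceptional $a$.
\item If $F$ is not dynamically affine, $n\ge1$, and $Q\ge\kappa^{d^n}$ is a power of $q$, then
$$s_{F,a}(n)\ge\rho_{F,a}(n)\ge\tfrac14\lambda^n$$
for all $a\in\F_Q$ with at most $5Q\exp(-(6/5)^n)$ exceptions.
\end{enumerate}
In particular, $S_F(n)$ is of order $n$ if $F$ is of additive type, and $S_F(n)\gg_F\lambda^n$ for every other $F$.
\end{theorem}

Item (i) follows quickly from Odoni's theorem, and item (ii) is a classical kind of computation. The substance is item (iii). Its constants do not depend on $p$, $q$ or $F$, so it applies to large prime fields as well.

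\begin{example}
Over $\F_3$, the polynomials $A=X^9+X^3+X$ and $F=X^9+X^6+X$ both have $\infty$ as their only critical point. The first is additive, so $S_A(n)$ is of order $n$. A separable subadditive polynomial of degree $9$ with $e>1$ has multiple roots. Hence, if $F$ were of additive type, it would be conjugate to an additive polynomial by a map fixing $\infty$, and so it would be affine. Therefore $S_F(n)$ grows exponentially.
\end{example}

Theorem~\ref{thm:main} rests on a result about Galois groups. Let $k$ be algebraically closed, let $F\in k(X)$ have separable degree $d$, and let $t$ be transcendental. The solutions of $F^{(n)}(X)=t$ form the $n$-th level of a $d$-ary rooted tree. The group $G$ induced on this tree by the absolute Galois group of $k(t)$ is the \emph{geometric iterated monodromy group} of $F$.

\begin{theorem}\label{thm:branch}
For every $d\ge2$ there is an integer $m\ge1$ with the following property. Let $k$ be any algebraically closed field, and let $F\in k(X)$ have separable degree $d$ and not be dynamically affine. Then for every $n\ge0$ and every vertex $v$ of level $n$, some element of $G$ moves a vertex of level $n+m$ and fixes all vertices that do not descend from $v$. In particular, $G$ is weakly branch, and the group induced by $G$ on level $n\ge m$ has order at least $2^{d^{n-m}}$.
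\end{theorem}

Results of this kind go back to Odoni's work on generic polynomials~\cite{od85}. The group $G$ has been determined for quadratic polynomials by Pink~\cite{pink} and for tame unicritical polynomials by Adams and Hyde~\cite{AH}. Largeness results for further classes of maps appear in~\cite{BKN,wander,large}. The closest general result that we know is due to Radi~\cite{radi}, following Fari\~na-Asategui and Radi~\cite{FR}: for tamely ramified maps, under a transitivity hypothesis, $G$ is \emph{virtually mixing}, meaning that level stabilizers induce subgroups of bounded index on deep subtrees. That proof works with generators of tame inertia groups. Such generators are not available for the maps in the example above, and separating these two maps is exactly what a converse to Odoni's theorem requires.

Theorem~\ref{thm:branch} also gives information at every single base point.

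\begin{theorem}\label{thm:point}
If $F\in\F_q(X)$ has separable degree $d\ge2$ and is not of additive type, then for every nonexceptional $a\in\F_q$,
$$s_{F,a}(n)\ge 2n\log_qd-O_{F,a}(\log n).$$
\end{theorem}

This doubles the bound obtained by counting roots. The hypothesis is needed, since $s_{X^p-X}(n)=n$ over $\F_p$ whenever $n$ is a power of $p$.

\begin{remark}
We do not prove that $s_{F,a}(n)/n\to\infty$ for a \emph{fixed} base point when $F$ is not dynamically affine. That question remains open. In Theorem~\ref{thm:main}(iii), the field containing $a$ grows with $n$.
\end{remark}

Our proof of Theorem~\ref{thm:branch} plays the Riemann--Hurwitz formula against Castelnuovo's inequality. Either two branches of the tree are almost independent, or all the curves that they generate have genus at most one. We show that the second alternative forces $F$ to be dynamically affine. Over $\mathbb C$, fibre products of bounded genus in such towers were studied by Pakovich~\cite{pak} by means of orbifolds. We then prove a form of virtual mixing for every subgroup with a large normalizer. Finally we shrink supports by taking commutators, a standard device in the theory of branch groups~\cite{grig}. The passage to cycle lengths is in the spirit of the work of Ab\'ert and Vir\'ag~\cite{AV} on random elements of iterated wreath products.

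Section 2 collects lemmas on function fields. Theorem~\ref{thm:branch} is proved in Section 3, Theorem~\ref{thm:main} in Section 4, and Theorem~\ref{thm:point} in Section 5.

\section{Preparation}

In this section $k$ is algebraically closed of characteristic $p\ge0$ and $\K$ is a separable closure of $k(t)$. All fields lie between $k(t)$ and $\K$. We call such a field \emph{finite} or \emph{infinite} according to its degree over $k(t)$, and we write $\gen(Z)$ for the genus of a finite one. We use three classical results.

\begin{enumerate}[(a)]
\item (Riemann--Hurwitz) If $Z\subseteq Z'$, then $\gen(Z')-1\ge[Z':Z](\gen(Z)-1)$.
\item (Castelnuovo, \cite[Theorem 3.11.3]{sti}) If $Z=Z_1Z_2$ and $n_i=[Z:Z_i]$, then $\gen(Z)\le n_1\gen(Z_1)+n_2\gen(Z_2)+(n_1-1)(n_2-1)$.
\item (Dickson, see~\cite{VM}) A finite subgroup of $\mathrm{PGL}_2(k)$ is conjugate to a group of maps $z\mapsto cz^{\pm1}$, or to a group of maps $z\mapsto cz+b$ containing a nontrivial translation, or it is isomorphic to $A_4$, $S_4$, $A_5$, $\mathrm{PSL}_2(\F_{p^j})$ or $\mathrm{PGL}_2(\F_{p^j})$.
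\end{enumerate}

\subsection{Small fields}
A field is \emph{small} if all its finite subfields have genus at most one.

\begin{lemma}\label{lem:small}
Every infinite small field $E$ is contained in a largest small field $\widetilde E$, and $\widetilde E/E$ is Galois. If $E\subseteq E'\subseteq\widetilde E$, then $\widetilde{E'}=\widetilde E$.
\end{lemma}

\begin{proof}
Suppose that $E(\theta_1)$ and $E(\theta_2)$ are small. Let $W$ run over the finite subfields of $E$ that contain the coefficients of the minimal polynomials of $\theta_1,\theta_2$ over $E$. By Castelnuovo's inequality, the genus of $W(\theta_1,\theta_2)$ is bounded. If one of these genera were at least $2$, they would be unbounded by Riemann--Hurwitz, since $E$ is infinite. Hence $E(\theta_1,\theta_2)$ is small. So the elements $\theta$ with $E(\theta)$ small form a small field $\widetilde E$, which is stable under $\Gal(\K/E)$. The last assertion follows from maximality.
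\end{proof}

\begin{lemma}\label{lem:equiv}
Let $E$ be an infinite small field that is the union of finite fields $W_0\subseteq W_1\subseteq\cdots$ with $[W_{j+1}:W_j]\le D$ for all $j$. If $[\widetilde E:E]=\infty$, then $\widetilde E$ is Galois over a finite extension of $k(t)$.
\end{lemma}

\begin{proof}
It suffices to find a small $E'\supseteq E$ that is Galois over a finite extension $Z$ of $k(t)$, since $\Gal(\K/Z)$ then preserves $\widetilde{E'}=\widetilde E$. If $\widetilde E$ contains a field $Z$ of genus one, take $E'=\widetilde E$: every separable map between curves of genus one is Galois.

Assume now that all finite subfields of $\widetilde E$ are rational. Take a Galois extension $E'=E(\theta)$ of $E$ inside $\widetilde E$, with a large finite group $H$. For $j\ge j_0$, the field $Z_j=W_j(\theta)$ is Galois over $W_j$ with group $H$. The inclusion $Z_j\subseteq Z_{j+1}$ is then an $H$-equivariant map $h_j:\PP^1\to\PP^1$ of degree at most $D$. If $|H|$ is large enough, Dickson's theorem gives a subgroup $H'$ of order greater than $2D$ that is either cyclic of order invertible in $k$ or a $p$-group.

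In the first case, choose coordinates in which $H'$ fixes $0$ and $\infty$ on every curve. All other orbits are free. The set $h_j^{-1}(\{0,\infty\})$ is $H'$-stable and has at most $2D$ points, so it equals $\{0,\infty\}$ and $h_j$ has the form $cz^i$. In the second case, choose coordinates in which $H'$ acts by translations. The same argument shows that $h_j$ is a polynomial. The identity $h_j(z+w)=h_j(z)+h_j(w)-h_j(0)$ holds for more than $D$ values of $w$, hence for all $w$, and so $h_j$ is an affine polynomial. In both cases all compositions of the $h_j$ are Galois covers. Thus $E'/Z_{j_0}$ is Galois.
\end{proof}

\subsection{The tree}
To include inseparable maps we work with \emph{pairs} $(f,\sigma)$, where $f\in k(X)$ is separable of degree $d\ge2$ and $\sigma$ is an automorphism of $k$. Set
$$f^{[n]}=f\circ f^{\sigma}\circ\cdots\circ f^{\sigma^{n-1}}.$$
The map $F=f(X^{p^h})$ corresponds to $\sigma(c)=c^{p^h}$, and a separable $F$ corresponds to $\sigma=1$. Indeed $F^{(n)}(X)=f^{[n]}(X^{p^{hn}})$, so $y\mapsto y^{p^{hn}}$ identifies the tree of $F$ with the tree $T$ that we now define.

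The $n$-th level $V_n\subset\K$ of $T$ is the set of roots of $f^{[n]}(X)=t$, and the parent of $v\in V_{n+1}$ is $f^{\sigma^n}(v)$. Let $T_v$ be the subtree rooted at $v$. A \emph{ray} is an infinite path $\eta=(\eta_0,\eta_1,\dots)$ starting at the root. The rays form a compact space with a uniform probability measure. We put
\begin{gather*}
K_n=k(V_n),\qquad L=k(T),\qquad L_v=k(T_v),\\
G_n=\Gal(K_n/k(t)),\qquad G=\Gal(L/k(t)).
\end{gather*}
The group $G$ is transitive on every level and on the rays. For a subgroup $N\le G$, let $N_v$ be the stabilizer of $v$ and let $N^v$ be the group induced by $N_v$ on $T_v$. Thus $G^v=\Gal(L_v/k(v))$. If $w$ descends from $v$, then
\begin{equation}\label{eq:mono}
[G^w:N^w]\le[G^v:N^v].
\end{equation}

Fix a ray $\xi=(x_0,x_1,\dots)$ and set $M=\bigcup_jk(x_j)$, an infinite small field. The automorphism of $M$ that acts as $\sigma$ on $k$ and sends each $x_j$ to $x_{j+1}$ extends to an automorphism $\alpha$ of $\K$. It preserves genera, and $\alpha^j$ carries $(T,L,G)$ to $(T_{x_j},L_{x_j},G^{x_j})$. Hence a statement proved at the root holds at every vertex. We refer to this as \emph{self-similarity}.

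\begin{lemma}\label{lem:pair}
Let $u,v\in V_n$ with $\gen(k(u,v))\ge2$, and set $b=[k(u,v):k(u)]$. If $u',v'\in V_{n+j}$ descend from $u,v$ respectively, then
$$[k(u',v'):k(u')]\ge d^j/b\quad\text{and}\quad[k(u',v'):k(u,v)]\ge d^{2j}/b^2.$$
\end{lemma}

\begin{proof}
Call these two degrees $b'$ and $\delta$. Computing $[k(u',v'):k(u)]$ in two ways gives $\delta b=b'd^j$. We also have $[k(u',v'):k(v')]=b'$. By Riemann--Hurwitz and Castelnuovo, $\delta\le\gen(k(u',v'))\le b'^2$. Both bounds follow.
\end{proof}

\begin{lemma}\label{lem:ram}
There is a constant $c_d$, depending only on $d$, such that the following hold.
\begin{enumerate}[(i)]
\item $K_n/k(t)$ has at most $2dn$ branch points, and $\gen(K_n)\le c_d\,n\,|G_n|$.
\item If $v\in V_1$, $Z\subseteq L_v$ and $[Z(v):k(v)]=[Z:k(t)]=D$, then $\gen(Z)\le c_d\,D!$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use ramification groups as in~\cite[Chapter IV]{serre}. Castelnuovo's inequality bounds $\gen(K_1)$ in terms of $d$, and hence also the different exponents of $K_1/k(t)$. So there is $u=u(d)$ such that all ramification groups of $K_1/k(t)$ with upper index $u$ are trivial.

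Let $I$ be an inertia group of $K_n/k(t)$, let $v_0,\dots,v_n$ be a path from the root, and let $I(j)$ be the stabilizer of $v_j$ in $I$. The upper numbering passes to quotients, so self-similarity gives $I(j)^u\subseteq I(j+1)$. For a subgroup $H$ of an inertia group $J$ we have $J^u\cap H\subseteq H^u$, because the lower numbering passes to subgroups and the Herbrand functions satisfy $\psi_H\le\psi_J$. Hence $I(j)^u\subseteq I(j+1)^u$, and $I^u$ fixes $v_n$. The path is arbitrary, so $I^u=1$. The same then holds for every inertia group $I$ of a finite Galois subextension $Y/k(t)$ of $L$. Its different exponent is $|I|\int_{-1}^\infty(1-|I^s|^{-1})\,ds\le(1+u)|I|$. If $Y$ has $\beta$ branch points, we obtain
\begin{equation}\label{eq:genus}
\gen(Y)\le(1+u)\,\beta\,[Y:k(t)].
\end{equation}

Let $\Delta$ be the set of branch points of $f$, so $|\Delta|\le2d-2$. Let $\Phi=f\circ\sigma$, viewed as a map of the set $\PP^1(k)$. The branch points of $K_n$ form the set $\bigcup_{j<n}\Phi^j(\Delta)$, and (i) follows.

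For (ii), put $\mathcal P=\bigcup_{j\ge0}\Phi^j(\Delta)$. The branch points of $L_v/k(v)$ form the set $\sigma(\mathcal P)$. If $c\notin\Delta$ is a branch point of $Z$, then by linear disjointness $Z(v)/k(v)$ is branched at all $d$ points of $f^{-1}(c)$. So $c$ has at least two $\Phi$-preimages in $\mathcal P$. At most $|\Delta|$ points have this property. To see this, list $\mathcal P$ by following the orbit of each point of $\Delta$ in turn, stopping just before a repetition; then $\Phi$ is injective on $\mathcal P$ outside the last entries of the finite lists. Thus $Z$ has at most $4d$ branch points, and we apply~\eqref{eq:genus} to its Galois closure.
\end{proof}

We call the pair $(f,\sigma)$ \emph{affine} if there are a curve $\mathcal C$ and nonconstant maps $\pi:\mathcal C\to\PP^1$ and $\phi:\mathcal C^\sigma\to\mathcal C$ with $f\circ\pi^\sigma=\pi\circ\phi$, of one of the following kinds:
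\begin{enumerate}[(1)]
\item $\mathcal C$ has genus one;
\item $\mathcal C=\PP^1$ and $\phi=cX^{\pm d}$;
\item $p>0$, $\mathcal C=\PP^1$, $\phi$ is an affine polynomial, and $\pi=\mu(X^e)$ with $\mu$ a M\"obius map and $p\nmid e$.
\end{enumerate}
If the pair attached to $F$ is affine, then $F$ is dynamically affine. Indeed $F\circ\pi=\pi\circ\psi$, where $\psi$ is the Frobenius map $\mathcal C\to\mathcal C^\sigma$ followed by $\phi$. In case (3) we get, after a conjugation, $F(X^e)=(A(X)+c)^e$ with $A$ additive. If $e=1$, moving a finite fixed point to $0$ removes $c$. If $e>1$ and $\zeta$ is a primitive $e$-th root of unity, then $A(\zeta X)+c=\zeta'(A(X)+c)$ for a constant $\zeta'$. The leading terms show that $\zeta'\ne1$, so $c=0$.

\begin{lemma}\label{lem:affine}
If $L$ is small, then $(f,\sigma)$ is affine.
\end{lemma}

\begin{proof}
For large $n$, the group $G_n$ has order greater than $60$ and has a proper quotient of order greater than $2$. By Dickson's theorem, one of the following holds for infinitely many $n$.
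\begin{enumerate}[(1)]
\item $K_n$ has genus one. Let $N_n$ be the subgroup of translations in $G_n$; its index is at most $24$.
\item $K_n$ is rational and $G_n$ consists of maps $z\mapsto cz^{\pm1}$. Let $N_n$ consist of the maps $z\mapsto cz$ in $G_n$.
\item $K_n$ is rational and $G_n$ consists of maps $z\mapsto cz+b$, with a nontrivial subgroup $N_n$ of translations. Here $N_n$ is the Sylow $p$-subgroup, and $|G_n|\le|N_n|^2$.
\end{enumerate}
We keep only these $n$, and we may assume $|N_n|>100$. In each case $N_n$ is abelian and normal, and an element $g\notin N_n$ commutes with at most $4$ of its elements. (In case (1), $\deg(\zeta-1)\le4$ for every automorphism $\zeta\neq1$ of an elliptic curve.) So $[g,N_n]$ has index at most $4$ in $N_n$.

Let $n'>n$. The image of $N_{n'}$ in $G_n$ has order greater than $4$ and lies in $N_n$: according to the case, it consists of translations, is cyclic, or is a Sylow $p$-subgroup. If $g\in G_{n'}\setminus N_{n'}$, then $[g,N_{n'}]$ has nontrivial image in $G_n$, so the image of $g$ is not in $N_n$. Hence all the $N_n$ have the same preimage $N$ in $G$. It is open and abelian, and $[g,N]$ is open for every $g\notin N$. In particular, $N$ is the set of elements of $G$ with finitely many conjugates.

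Let $v=x_1$. If $g\in G_v\setminus N$, then $[g,N_v]$ is open, so its image in $G^v$ is infinite. Therefore $N_v$ is the preimage in $G_v$ of the set of elements of $G^v$ with finitely many conjugates. For the fixed field $Z$ of $N$, this says that $\alpha(Z)=Z(v)$. Let $\pi:\mathcal C\to\PP^1$ be the cover given by $Z$. The inclusion $Z\subseteq\alpha(Z)$ is a map $\phi:\mathcal C^\sigma\to\mathcal C$ with $f\circ\pi^\sigma=\pi\circ\phi$.

In case (1), $\mathcal C$ has genus one. In case (2), $L/Z$ ramifies at exactly two places, and totally there. Write $Z=k(z)$, with these places as the zero and the pole of $z$. The extension $L_v/Z(v)$ ramifies at the zero and the pole of $\alpha(z)$, so these are the two places above $z=0$ and $z=\infty$. Hence $z=c\,\alpha(z)^{\pm d}$. In case (3), $L/Z$ ramifies at exactly one place, and totally there. This place is fixed by $\Gal(Z/k(t))$, which is cyclic of order $e$ prime to $p$. Write $Z=k(z)$, with the pole of $z$ at this place and $k(z^e)=k(t)$. As before, the pole of $\alpha(z)$ is the unique place above the pole of $z$. The $p$-group $\Gal(Z(v)/Z)$ therefore acts on $\alpha(z)$ by translations, and $z$ is an affine polynomial in $\alpha(z)$.
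\end{proof}

\section{Proof of Theorem~\ref{thm:branch}}

We prove the theorem for all pairs $(f,\sigma)$ that are not affine.

\subsection{Excluding small curves}
The geometric core of the proof is the following statement.

\begin{proposition}\label{prop:key}
Suppose that $(f,\sigma)$ is not affine. Then $[\widetilde M:M]<\infty$, and there is $r\ge1$ such that $\gen(k(u,v))\ge2$ whenever $u,v\in V_r$ have distinct ancestors in $V_1$.
\end{proposition}

\begin{proof}
Put $\Omega=\widetilde M$, $\cG_j=\Gal(\K/k(x_j))$, $\cG=\cG_0$ and $\cG_\infty=\Gal(\K/M)$. Let $\cH$ be the closed subgroup of all $g\in\cG$ with $g\Omega=\Omega$. By Lemma~\ref{lem:small}, $\cH\supseteq\cG_\infty$, and $g\in\cH$ if and only if the compositum of $M$ and $gM$ is small. Since $\alpha M=M$ and $\alpha\Omega=\Omega$, we have
\begin{equation}\label{eq:shift}
\alpha^i\cG_j\alpha^{-i}=\cG_{i+j},\qquad\alpha\cG_\infty\alpha^{-1}=\cG_\infty,\qquad\alpha^i\cH\alpha^{-i}=\cH\cap\cG_i.
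\end{equation}
If $\cH$ were open, it would contain some $\cG_i$, and \eqref{eq:shift} would give $\cH=\cG$. Then $L\subseteq\Omega$, against Lemma~\ref{lem:affine}. So $\cH$ is not open.

\emph{Step 1. There is $s\ge1$ such that $g\cG_s\subseteq\cG_\infty g\cG_\infty$ for every $g\in\cG\setminus\cH\cG_1$.}

If $g\notin\cH$, then $\gen(k(x_n,gx_n))\ge2$ for some $n$. By Lemma~\ref{lem:pair}, the stabilizer of $(x_n,gx_n)$ has finitely many orbits on the pairs of rays through these two vertices. The orbits are closed, hence open. So $\cG_\infty g\xi$ is an open set of rays, and $\cG_\infty g\cG_\infty$ is open in $\cG$. The compact set $\cG\setminus\cH\cG_1$ is therefore a finite union of such double cosets. Each of them is compact, open and right invariant under $\cG_\infty$, so it is right invariant under some $\cG_s$.

\emph{Step 2. The open subgroups $\cU_j=\langle\cH,\cG_j\rangle$ have bounded indices $[\cU_j:\cU_{j+1}]$.}

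Their intersection is $\cH$. If $\cG_{j-1}\subseteq\cU_j$ for some $j$, then conjugation by powers of $\alpha$ gives $\cG_{i-1}\subseteq\cU_i$ for all $i\ge j$. The sequence $\cU_i$ would be stationary and $\cH$ would be open. Hence $\cG_{j-1}\not\subseteq\cU_j$ for all $j\ge1$.

We claim that $\cU_j\subseteq\cH\cG_{j-s}$ for $j\ge s$. Otherwise $\cU_j$ contains an element $g\in\cH\cG_i\setminus\cH\cG_{i+1}$ with $i<j-s$. Multiplying by an element of $\cH$, we may assume $g\in\cG_i$. By~\eqref{eq:shift}, $\alpha^{-i}g\alpha^i\in\cG\setminus\cH\cG_1$, and Step 1 yields $g\cG_{i+s}\subseteq\cG_\infty g\cG_\infty\subseteq\cU_j$. Then $\cG_{j-1}\subseteq\cG_{i+s}\subseteq\cU_j$, a contradiction. The claim gives $\cU_j\subseteq\cU_{j+1}\cG_{j-s}$, so $[\cU_j:\cU_{j+1}]\le[\cG_{j-s}:\cG_{j+1}]=d^{s+1}$.

\emph{Step 3. Conclusion.}

The fixed field $E$ of $\cH$ is an infinite subfield of $M$, so $\widetilde E=\Omega$. By Step 2, Lemma~\ref{lem:equiv} applies to $E$. As $\cH$ is not open, we conclude that $[\Omega:E]<\infty$. This proves the first assertion. It also shows that $\mathcal N=\Gal(\K/\Omega)$ has finite index in $\cH$. Since $\alpha$ normalizes $\mathcal N$, this index equals $[\cH\cap\cG_i:\mathcal N]$ for every $i$. Hence $\cH=\cG_\infty$, which means that two distinct rays never generate a small field. The second assertion follows because the pairs of rays that differ at level $1$ form a compact set.
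\end{proof}

\subsection{Limits of sequences of pairs}
To obtain a constant depending only on $d$, we consider an arbitrary sequence of nonaffine pairs of degree $d$, over varying fields, indexed by $i\in\mathbb N$. The index is omitted from the notation. Fix a nonprincipal ultrafilter on $\mathbb N$; \emph{almost all $i$} means all $i$ in a member of the ultrafilter. It suffices to find one $m$ for which the conclusion of Theorem~\ref{thm:branch} holds for almost all $i$. Indeed, if the theorem were false, we could choose the $i$-th pair so that it fails for all $m\le i$. A reader interested in a single map may take the sequence to be constant.

The ultraproduct of the pairs is a pair of degree $d$. It is not affine, since the data $(\mathcal C,\pi,\phi)$ involve finitely many coefficients and would exist for almost all $i$, by \L o\'s's theorem. Let $r$ and $B=[\widetilde M:M]$ be given by Proposition~\ref{prop:key} for the ultraproduct. For plane curves of bounded degree, irreducibility and the geometric genus are constructible conditions on the coefficients, so they pass between the sequence and its ultraproduct. We obtain two facts.

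\begin{enumerate}[(A)]
\item For almost all $i$, $\gen(k(u,v))\ge2$ whenever $u,v\in V_r$ have distinct ancestors in $V_1$.
\item For each $D>B$ there is $n=n(D)$ such that, for almost all $i$, every field $Z$ with $[Z(x_n):k(x_n)]=[Z:k(t)]=D$ satisfies $\gen(Z(x_n))\ge2$.
\end{enumerate}

To check (B), note that a counterexample for $n$ is also one for all smaller $n$. If (B) fails, we can thus choose one field $Z$ for each $i$ such that, for every $n$, it is a counterexample for almost all $i$. These fields have degree $D$ and genus at most one, so they are given by equations of bounded degree. The ultraproduct of these equations defines a field $Z$ with $ZM$ small and $[ZM:M]=D>B$, which is impossible.

We identify all the trees with a single tree $T$, respecting the ray $\xi$. A \emph{family} $N$ is a choice of a closed subgroup $N\le G$ for each $i$. Its \emph{limit} $N_*$ is the closed group of automorphisms of $T$ whose action on each level agrees with that of $N$ for almost all $i$. Limits preserve inclusions, bounds on indices, and the property that one group normalizes another. Each element of $G_*$ is a limit of elements of the groups $G$. We say that a family \emph{moves} or \emph{fixes} a ray if its limit does.

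\begin{lemma}\label{lem:limit}
\begin{enumerate}[(i)]
\item If $S$ is an open subgroup of $G_*$ and $\eta\ne\omega$ are rays, then the orbit of $\omega$ under the stabilizer $S_\eta$ has positive measure.
\item For all $c,\ell\ge1$ there is $n$ such that, for almost all $i$, every closed subgroup of index at most $c$ in $G$ contains elements whose iterated commutator $[g_1,\dots,g_\ell]$ acts nontrivially on $V_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We may assume $S=G_*$. Let $j$ be the last level at which $\eta$ and $\omega$ agree. By (A) and self-similarity, Lemma~\ref{lem:pair} applies to $\eta_{j+r},\omega_{j+r}$ with $b\le d^r$. So for $n\ge j+r$ the orbit of $\omega_n$ under the stabilizer of $\eta_n$ has at least $d^{n-j-2r}$ elements. This holds in $G$ for almost all $i$, hence in $G_*$. By compactness, $S_\eta\omega$ is the decreasing intersection of the sets of rays through these orbits. Its measure is therefore at least $d^{-j-2r}$.

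(ii) Otherwise there is a family $A$ of index at most $c$ whose limit is nilpotent. The open subgroup $A_*$ then has a central element $z\neq1$. If $z\eta\ne\eta$, the stabilizer of $\eta$ in $A_*$ fixes $z\eta$, against (i).
\end{proof}

\subsection{Subgroups with a large normalizer}
A family $N$ is \emph{admissible} if the index of its normalizer in $G$ is bounded independently of $i$. Families of bounded index are admissible. So are the following two normal subgroups of $G_v$: the group $C(v)$ of elements acting trivially on $T_v$, and the group $R(v)$ of elements acting trivially outside $T_v$.

\begin{lemma}\label{lem:large}
Suppose that an admissible family $N$ moves a ray $\eta$. Then $N_*\eta$ is open, and there is a vertex $w$ of $\eta$ such that, for almost all $i$,
$$[G^w:N^w]=[G_w:N_wC(w)]\le B.$$
\end{lemma}

\begin{proof}
Let $S$ be the normalizer of $N$, of index at most $c$. The orbit $N_*\eta$ is stable under the stabilizer of $\eta$ in $S_*$, so it has positive measure by Lemma~\ref{lem:limit}. The open set $S_*\eta$ is a disjoint union of closed translates of this orbit. There are only finitely many of them, so $N_*\eta$ is open.

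For each vertex $v$ of $\eta$, the index $[G^v:S^v]$ takes a single value for almost all $i$. By~\eqref{eq:mono}, these values are eventually constant along $\eta$. Choose $v$ beyond that point, and such that $N_*\eta$ contains all rays through $v$. By self-similarity we may replace $(T,G,S,N)$ with $(T_v,G^v,S^v,N^v)$, and we may assume $\eta=\xi$. Now fix a large $n$ and put $w=x_n$. For almost all $i$, the group $N$ is transitive on $V_n$ and
$$[G^w:S^w]=[G:S]=[G_w:S_w].$$
In particular $C(w)\subseteq S_w$.

Suppose that $[G^w:N^w]>B$ for almost all $i$. The profinite group $S^w/N^w$ is a subquotient of the automorphism group of a $d$-ary tree, so the composition factors of its finite quotients have order at most $d!$. Descending along a subnormal series, we find an open subgroup $U$ with $N_wC(w)\subseteq U\subseteq S_w$ whose index $D$ in $G_w$ satisfies
$$B<D\le\max\{c,\,B\cdot d!\}.$$
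Since $U$ normalizes $N$, the product $NU$ is a group. It is transitive on $V_n$, and $NU\cap G_w=U$. Its fixed field $Z$ therefore satisfies
$$[Z:k(t)]=[Z(w):k(w)]=D\quad\text{and}\quad Z(w)=L^U\subseteq L_w.$$
Lemma~\ref{lem:ram}(ii), applied at the vertex $x_{n-1}$, gives $\gen(Z(x_{n-1}))\le c_dD!$. On the other hand, (B) and Riemann--Hurwitz give $\gen(Z(x_{n-1}))>d^{\,n-1-n(D)}$. As $D$ lies in a finite set independent of $n$, this is a contradiction for $n$ large.
\end{proof}

\begin{lemma}\label{lem:meet}
If two admissible families $N,N'$ move a ray $\eta$, then so does the admissible family $N\cap N'$.
\end{lemma}

\begin{proof}
Let $S$ be the intersection of the two normalizers. The orbits $N_*\eta$ and $N'_*\eta$ are infinite, so $N\cap S$ and $N'\cap S$ still move $\eta$. We may thus assume $N,N'\subseteq S$, and then $[N,N']\subseteq N\cap N'$. Suppose that $(N\cap N')_*$ fixes $\eta$. It then fixes each ray of the open set $S_*\eta$, so it acts trivially on $T_w$ for all $w$ far enough along $\eta$. By Lemma~\ref{lem:large} and~\eqref{eq:mono}, we can choose such a $w$ for which $N^w\cap N'^w$ has index at most $B^2$ in $G^w$, for almost all $i$. The commutators of this group act trivially on any given level of $T_w$, for almost all $i$. This contradicts Lemma~\ref{lem:limit}(ii) at the vertex $w$.
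\end{proof}

\begin{lemma}\label{lem:rist}
The family $R(x_1)$ moves $\xi$.
\end{lemma}

\begin{proof}
Let $J$ be the set of $g\in G_*$ such that every admissible family fixing $\xi$ also fixes $g\xi$. It is closed and contains the stabilizer of $\xi$. Let $g,h\in J$ and let $N$ be an admissible family fixing $\xi$. Then $g^{-1}N_*g$ is the limit of an admissible family and fixes $\xi$, so it fixes $h\xi$. Thus $gh\in J$. Being a closed subsemigroup of a profinite group, $J$ is a subgroup.

We claim that $J\xi=\{\xi\}$. Otherwise $J\xi$ has positive measure by Lemma~\ref{lem:limit}, so $J$ is open and $J\xi$ contains all rays through some vertex $v$. Each family $C(x_n)$ fixes $\xi$, and hence fixes all these rays. Fix a level $s$ and let $N$ be the pointwise stabilizer of $V_s$ in $G$. It has bounded index, so it moves $\xi$. By Lemma~\ref{lem:large} there is $w=x_n$ such that $N_wC(w)$ has index at most $B$ in $G_w$, for almost all $i$. For almost all $i$, both $N_w$ and $C(w)$ fix every vertex of $V_s\cap T_v$. So these vertices have orbits of size at most $B$ under the stabilizer of $\xi$ in $G_*$. As $s$ is arbitrary, the same is true of the rays through $v$. This contradicts Lemma~\ref{lem:limit}(i) and proves the claim.

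Now let $\eta\ne\xi$. By the claim, some admissible family $N$ fixes $\xi$ and moves $\eta$. By Lemma~\ref{lem:large}, there is a vertex $w$ of $\eta$ such that $N_wC(w)$ has bounded index in $G$ for almost all $i$. This product therefore moves $\xi$. Since $N$ does not, $C(w)$ moves $\xi$. The rays that avoid $x_1$ form a compact set, so finitely many such vertices $w_1,\dots,w_l$ meet all of them. By Lemma~\ref{lem:meet}, the family $\bigcap_jC(w_j)$ moves $\xi$, and it is contained in $R(x_1)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:branch}}
There is $\ell\ge2$ such that, for almost all $i$, every closed subgroup $A\le G$ of index at most $B$ satisfies
\begin{equation}\label{eq:step}
[G^{x_\ell}:(A\cap R(x_1))^{x_\ell}]\le B.
\end{equation}
Otherwise, using~\eqref{eq:mono}, we could choose a single family $A$ of index at most $B$ that violates~\eqref{eq:step} for each $\ell$ and almost all $i$. But $A\cap R(x_1)$ moves $\xi$ by Lemmas~\ref{lem:meet} and~\ref{lem:rist}, so this would contradict Lemma~\ref{lem:large}. Let $n_0$ be given by Lemma~\ref{lem:limit}(ii) for this $\ell$ and $c=B^\ell$. We fix an index $i$ for which both statements hold, and we show that $m=\ell+n_0$ works.

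By transitivity it suffices to treat $v=x_n$. The complement of $T_v$ is the union of the sets $\Sigma_j=T_{x_j}\setminus T_{x_{j+1}}$ with $j<n$. By self-similarity, \eqref{eq:step} has the following meaning. If a closed subgroup of $G_{x_j}$ induces a subgroup of index at most $B$ in $G^{x_j}$, then those of its elements that fix $x_{j+\ell}$ and act trivially on $\Sigma_j$ induce a subgroup of index at most $B$ in $G^{x_{j+\ell}}$.

Put $w=x_{n+\ell}$. For $0\le e<\ell$, let $A_e$ be the group of elements of $G_w$ that act trivially on $\Sigma_j$ for all $j<n$ with $j\equiv e\pmod\ell$. Start from $G_{x_e}$, apply the previous statement successively to $j=e,e+\ell,\dots$ as long as $j<n$, and then use~\eqref{eq:mono}. This gives $[G^w:A_e^w]\le B$. So $\bigcap_eA_e^w$ has index at most $B^\ell$ in $G^w$, and it contains elements $a_0,\dots,a_{\ell-1}$ whose iterated commutator moves a vertex $n_0$ levels below $w$. Lift each $a_e$ to $g_e\in A_e$ and set $g=[g_0,\dots,g_{\ell-1}]$.

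The element $g$ moves a vertex of level $n+m$. For $j<n$, all the $g_e$ preserve $\Sigma_j$ and one of them acts trivially on it, so $g$ acts trivially on $\Sigma_j$. Hence $g\in R(v)$, as required. Finally, the groups $R(v)$ with $v\in V_{n-m}$ act nontrivially on disjoint subsets of $V_n$, so $|G_n|\ge2^{d^{n-m}}$. \qed

\section{Proof of Theorem~\ref{thm:main}}

From now on $k=\overline{\F}_q$ and $(f,\sigma)$ is the pair attached to $F\in\F_q(X)$. With $m$ as in Theorem~\ref{thm:branch}, we set $\lambda=(4/3)^{1/(2m)}$.

We recall the usual twisting argument behind Chebotarev's theorem. Let $Q$ be a power of $q$. Let $\mathcal F_n$ be the set of automorphisms of $K_n$ that fix $t$ and act on $k$ as $c\mapsto c^Q$. This is a coset of $G_n$, and it acts on the first $n$ levels of $T$. Suppose that $a\in\PP^1(\F_Q)$ is not a branch point of $K_n$. Each of the $|G_n|$ places above $a$ is fixed by exactly one $g\in\mathcal F_n$. Reduction at that place shows that $g$ has the same cycle type on $V_n$ as the $Q$-th power map has on $F^{-n}(a)$. The places fixed by a given $g$ are the rational points of a curve of genus $\gen(K_n)$ over $\F_Q$. So if $\mathcal E\subseteq\mathcal F_n$ is defined by a condition on cycle types, Weil's bound shows that the number of such $a$ satisfying the condition is at most
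\begin{equation}\label{eq:weil}
\frac{|\mathcal E|}{|G_n|}\left(Q+1+2\gen(K_n)\sqrt Q\right).
\end{equation}

\begin{lemma}\label{lem:cycles}
Suppose that $F$ is not dynamically affine, and let $g\in\mathcal F_n$ be uniformly random. The probability that $g$ has more than $4d^n\lambda^{-n}$ cycles on $V_n$ is at most $\exp(-(6/5)^n)$.
\end{lemma}

\begin{proof}
We identify each $R(v)$ with its image in $G_n$. Put $j=\lceil n/2\rceil$ and $\mathcal R=\prod_{v\in V_j}R(v)$, a direct product. It suffices to prove the bound when $g$ is uniform in a single coset $g_0\mathcal R$. Let $\ell(y)$ denote the length of the cycle through a vertex $y$.

Let $v\in V_i$ with $j\le i\le n-m$, and let $y\in V_{i+m}$ descend from $v$. The group $R(v)$ is normal in $G_v$, which is transitive on $V_{i+m}\cap T_v$. So Theorem~\ref{thm:branch} shows that the orbit $R(v)y$ has at least two points. Fix $g$ and let $h\in R(v)\subseteq\mathcal R$ be uniform. The length $l$ of the cycle of $gh$ through $v$ does not depend on $h$. Moreover $(gh)^ly=g^l(hy)$, because $h$ acts trivially below the other vertices of that cycle. With probability at least $1/2$ this vertex differs from $y$, and then the cycle of $gh$ through $y$ has length at least $2l$. Averaging over $g$, we get
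$$\mathbb E\big[\ell(y)^{-1}\big]\le\tfrac34\,\mathbb E\big[\ell(v)^{-1}\big].$$
By iteration, $\mathbb E[\ell(y)^{-1}]\le\mu:=(3/4)^{\lfloor n/(2m)\rfloor}$ for every $y\in V_n$. Hence the number $\nu=\sum_{y\in V_n}\ell(y)^{-1}$ of cycles on $V_n$ has mean at most $\mu d^n$.

The cycles on $V_j$ are the same for all $g\in g_0\mathcal R$. At most $d^{n-j}$ cycles of $V_n$ descend from each of them. Their numbers are independent, since they depend on disjoint sets of factors of $\mathcal R$. Thus $Y=\nu/d^{n-j}$ is a sum of independent variables with values in $[0,1]$, and $\mathbb E[Y]\le\mu d^j$. From $2^x\le1+x$ on $[0,1]$ we get $\mathbb E[2^Y]\le\exp(\mu d^j)$, and Markov's inequality gives
$$\mathbb P(\nu>3\mu d^n)\le\exp\big((1-3\log2)\mu d^j\big)\le\exp(-\mu d^j).$$
Finally, $3\mu\le4\lambda^{-n}$ and $\mu d^j\ge(3/2)^{n/2}\ge(6/5)^n$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
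\begin{enumerate}[(i)]
\item Extending $\F_q$ changes the numbers $s_{F,a}(n)$ by a bounded factor. So we may assume that $F(X^e)=A(X)^e$ with $A\in\F_q[X]$ additive, and that $\F_q$ contains the $e$-th roots of unity. Write $a=b^e$. The points of $F^{-n}(a)$ are the elements $z^e$ with $A^{(n)}(z)^e=a$. By Odoni's theorem (see also~\cite[Theorem 1.2]{R25}), the field generated over $\F_q(a)$ by $b$ and the roots of $A^{(n)}$ has degree $O_F(n)$. Let $\tau$ be its Frobenius map. Then $\tau z-z$ is a root of $A^{(n)}$, so it is fixed by $\tau$, and $\tau^pz=z$. Hence $s_{F,a}(n)\ll_Fn$, uniformly in $a$.

\item Let $\mathcal A\subseteq\mathcal C$ be the multiplicative group or the elliptic curve in Definition~\ref{def:aff}. On $\mathcal A$, the map $\psi$ is an isogeny of separable degree $d$ followed by a translation. As $a$ is not exceptional, there are $z\in\mathcal A$ and $j\ge0$ with $F^{(j)}(\pi(z))=a$. Choose $\F_Q$ over which all these objects are defined. The set $\psi^{-n}(z)$ is a coset of a subgroup of order $d^n$, and $\pi$ maps it into $F^{-n-j}(a)$. So it lies in $\mathcal A(\F_{Q^s})$ for $s=(\deg\pi)!\cdot s_{F,a}(n+j)$, and $d^n$ divides $|\mathcal A(\F_{Q^s})|$. This order is a product of at most two factors $\beta^s-1$, where the $\beta$ are fixed algebraic integers that are not roots of unity. For each prime $l\mid d$, its $l$-adic valuation is therefore at most $2v_l(s)+O(1)$. Hence $d^n\ll s^2$.

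\item We have $|G_n|\le(d!)^{d^n}$. By Lemma~\ref{lem:ram}(i), there is $\kappa=\kappa(d)$ such that $Q\ge\kappa^{d^n}$ implies $\gen(K_n)\le\sqrt Q$ and $2dn\le Q\exp(-(6/5)^n)$. We discard the branch points of $K_n$ and apply~\eqref{eq:weil} to the set of elements described in Lemma~\ref{lem:cycles}. With at most $5Q\exp(-(6/5)^n)$ exceptions, the set $F^{-n}(a)$ has $d^n$ points and the $Q$-th power map has at most $4d^n\lambda^{-n}$ cycles on it. The Frobenius map of the subfield $\F_q(a)$ has no more cycles than that. Hence $s_{F,a}(n)\ge\rho_{F,a}(n)\ge\lambda^n/4$.
\end{enumerate}

It remains to prove the last assertion. Since $\lambda\le\sqrt d$ and $5\exp(-(6/5)^n)<1$ for $n\ge3$, items (ii) and (iii) give $S_F(n)\gg_F\lambda^n$ whenever $F$ is not of additive type. For any $F$, the set $\mathcal P$ of branch points of the iterates is finite, because every point of $\PP^1(\overline{\F}_q)$ has a finite forward orbit. A nonexceptional $a$ has an iterated preimage outside $\mathcal P$, so
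\begin{equation}\label{eq:count}
|F^{-n}(a)|\gg_{F,a}d^n,
\end{equation}
as in~\cite{R21,OOR}. This gives $S_F(n)\gg_Fn$, which together with (i) completes the proof. \qed

\section{Proof of Theorem~\ref{thm:point}}

By Theorem~\ref{thm:main}(ii), we may assume that $F$ is not dynamically affine. Let $n$ be large and put $Q=q^{s_{F,a}(n)}$. If $Q>d^{2n}$ there is nothing to prove. Otherwise, let $j$ be the least integer with $2^{d^{j-m}}>d^{2n}$. Then $d^j\ll n$, and Theorem~\ref{thm:branch} gives $|G_j|\ge Q+1$.

Every $b\in F^{-(n-j)}(a)$ lies in $\PP^1(\F_Q)$, and the $Q$-th power map is the identity on $F^{-j}(b)$. At most one element of $\mathcal F_j$ acts trivially on $V_j$. Combining~\eqref{eq:count}, \eqref{eq:weil} and Lemma~\ref{lem:ram}(i), we obtain
$$d^{\,n-j}\ll_{F,a}2dj+\frac{Q+1+2\gen(K_j)\sqrt Q}{|G_j|}\ll_d j\sqrt Q.$$
Thus $\sqrt Q\gg_{F,a}d^n/(n\log n)$, and the theorem follows by taking logarithms. \qed

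\end{document}
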